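\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A fully nonlinear Liouville theorem in half-spaces]{A Liouville theorem in half-spaces for $-F(D^2u)=u^q$ in the full range $q>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonnegative viscosity solutions of $-F(D^2u)=u^q$ in a half-space, vanishing on the boundary, where $F$ is any uniformly elliptic and positively homogeneous operator. For every $q>1$ and in every dimension we show that monotone solutions are trivial. If $F$ is invariant under reflection across the boundary, the same is true of solutions that are bounded on finite strips. For Pucci's operators this removes the restriction on the exponent in the theorem of Quaas and Sirakov. The result extends to a large class of epigraphs, and in coercive epigraphs it needs no assumption on the solution.
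\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-F(D^2u)=f(u) & \text{in }\Omega,\\
u\geq 0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\geq2$, is a half-space or, more generally, an epigraph. The assumptions on $F$ and $f$ are:

\smallskip
\begin{itemize}
\item[$(h_F)$] there are $0<\theta\leq\Theta$ such that, for all symmetric matrices $X,Y$ and all $t\geq0$,
\[
\M^-(X-Y)\leq F(X)-F(Y)\leq\M^+(X-Y),\qquad F(tX)=tF(X),
\]
where Pucci's operators $\M^-(X)$ and $\M^+(X)$ are the infimum and the supremum of $\operatorname{tr}(AX)$ over $\theta I\leq A\leq\Theta I$;

\smallskip
\item[$(h_f)$] $f$ is locally Lipschitz continuous in $[0,\infty)$, positive in $(0,\infty)$, and $f(t)/t^q$ is nondecreasing for some $q>1$.
\end{itemize}

\smallskip
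\noindent The model is the Lane--Emden nonlinearity $f(u)=u^q$. The operator need not be smooth, convex or concave. Points of $\R^N$ are written $x=(x',y)$ with $x'\in\R^{N-1}$, and $\R^N_+=\{y>0\}$. Solutions belong to $C(\overline\Omega)$ and are understood in the viscosity sense. We call $u$ \emph{monotone} if it is nondecreasing in $y$, and \emph{bounded on finite strips} if it is bounded in $\Omega\cap\{y<T\}$ for every $T$. Whenever moving planes are used we also require
\begin{equation}\label{sym}
F(JXJ)=F(X),\qquad J=\operatorname{diag}(1,\dots,1,-1).
\end{equation}
This holds for $\M^\pm$ and for all operators that depend only on the eigenvalues of $X$. Our question is \emph{whether \eqref{P} can have a nontrivial solution when $q$ is large}.

\medskip
\noindent For $-\Delta u=u^q$ in $\R^N_+$ the question goes back to Gidas and Spruck \cite{GS}, who treated exponents up to the Sobolev one. Dancer \cite{D} showed that bounded solutions are monotone, so that their limit as $y\to\infty$ solves the equation in $\R^{N-1}$. This gives a larger range of exponents, which Farina \cite{Fa} enlarged again by using the stability of the limit. All exponents $q>1$ were reached by Chen, Lin and Zou \cite{CLZ} for bounded solutions, and by Dupaigne, Sirakov and Souplet \cite{DSS} for monotone solutions and for solutions bounded on finite strips. See \cite{DFP} for solutions that are stable outside a compact set, and the recent work of Li and Souplet \cite{LS} for systems and nonconvex nonlinearities.

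\medskip
\noindent For fully nonlinear operators much less is known. Quaas and Sirakov \cite{QS} carried out Dancer's reduction and combined it with the theorem of Cutr\`i and Leoni \cite{CL} on entire supersolutions. For $F=\M^+$ they excluded bounded positive solutions when
\begin{equation}\label{range}
1<q\leq\frac{\theta(N-2)+\Theta}{\theta(N-2)-\Theta},
\end{equation}
with no upper bound if $\theta(N-2)\leq\Theta$. Lu and Zhu \cite{LZ} dealt with unbounded solutions under a restriction of the same kind. Supersolutions in exterior domains, half-spaces and cones are studied in \cite{AS1,AS2,Le}. These methods cannot reach all exponents: when $\theta(N-2)>\Theta$ and $q$ is large, the equation does have bounded positive solutions in $\R^{N-1}$, see \cite{FQ}. To our knowledge the problem for large $q$ has remained open, even for bounded solutions and Pucci's operators.

\medskip
\noindent The proofs for the Laplacian do not carry over. In \cite{CLZ,DSS} the equation is differentiated twice, and \cite{Fa,DSS,DFP,LS} rely on stability and integration by parts. There is also an obstruction that is not merely technical: under $(h_F)$ the limit of a monotone solution can be unstable, as Theorem \ref{T3} below shows in a half-strip. Nevertheless the Liouville property holds for every exponent.

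\begin{theorem}\label{T1}
Assume $(h_F)$ and $(h_f)$, and let $u$ solve \eqref{P} in $\Omega=\R^N_+$. Suppose that
\begin{itemize}
\item[(i)] either $u$ is monotone,
\item[(ii)] or $u$ is bounded on finite strips and \eqref{sym} holds.
\end{itemize}
Then $u\equiv0$.
\end{theorem}

In particular, for all $q>1$, all $N$ and all ellipticity constants, the equations $-\M^\pm(D^2u)=u^q$ have no bounded positive solution in $\R^N_+$ that vanishes on the boundary. No growth condition is imposed in case (i). Solutions that are neither monotone nor bounded on finite strips are not addressed here. We also note that, for the Laplacian in $\R^N_+$, the papers \cite{DSS,LS} allow some nonlinearities outside $(h_f)$, such as asymptotically linear ones.

\medskip
\noindent Our moving plane argument relies on the idea used by Farina, Montoro and Sciunzi to prove monotonicity for the $p$-Laplacian in \cite[Theorem 3.1 and Lemma 3.4]{FMS} (for the Laplacian see also \cite{BCN}). They divide the solution by its value at an interior point, regard the equation as a homogeneous one with a zero order coefficient, and bound the quotient up to the boundary by Harnack inequalities. This is done at a fixed scale, where the coefficient is bounded. A similar normalization appears in our Liouville argument, at a scale $R\to\infty$. The coefficient is then $R^2f(u)/u$, which is not bounded, and the usual Harnack inequalities give nothing. Our main estimate, Theorem \ref{harnack}, shows that the normalized solution is bounded all the same. The reason is that, if $U$ is an upward translate of a monotone solution $u$, then
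\begin{equation}\label{S}
S=\big(u^{1-q}-U^{1-q}\big)^{-\frac1{q-1}}\qquad\text{satisfies}\qquad \M^+(D^2S)\geq0,
\end{equation}
and this inequality has no zero order term. Solving \eqref{S} for $u$, with $S$ constant, gives the concave truncation of $U$ introduced by Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}. Here the parameter of that truncation becomes the unknown function.

\medskip
\noindent Since the shape of the boundary hardly enters this argument, it also applies to rough epigraphs.

\begin{theorem}\label{T2}
Assume $(h_F)$ and $(h_f)$, and let $u$ solve \eqref{P} in $\Omega=\{y>g(x')\}$, where $g:\R^{N-1}\to\R$ is continuous. Then $u\equiv0$ in each of the following cases:
\begin{itemize}
\item[(i)] $u$ is monotone and
\begin{equation}\label{dens}
\limsup_{R\to\infty}\frac{|B_R\setminus\Omega|}{|B_R|}>0;
\end{equation}
\item[(ii)] \eqref{sym} holds, $u$ is bounded on finite strips, $g$ is bounded from below, and $\min\{g,T\}$ is uniformly continuous for every $T\in\R$;
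\item[(iii)] \eqref{sym} holds and $g(x')\to+\infty$ as $|x'|\to\infty$.
\end{itemize}
\end{theorem}

Condition \eqref{dens} holds if $g$ is bounded from below, and also if $g$ is uniformly continuous. In case (iii) nothing is assumed on $u$. For the Laplacian, nonexistence in epigraphs was first studied by Esteban and Lions \cite{EL} under conditions on $u$ at infinity. Smooth coercive epigraphs are treated in \cite{Fa} for $q$ below a Joseph--Lundgren exponent, cones in \cite{Bu,DFP}, and continuous epigraphs in \cite{BFS}. We do not know of an earlier result covering these classes of epigraphs for all $q$ and $N$, even when $F$ is the Laplacian.

\medskip
\noindent Two examples show that neither \eqref{dens} nor the finiteness of $g$ can be dropped from Theorem \ref{T2}(i). For $n\geq11$ let
\[
q_{JL}(n)=\frac{(n-2)^2-4n+8\sqrt{n-1}}{(n-2)(n-10)}.
\]

\begin{theorem}\label{T3}
Problem \eqref{P} with $f(u)=u^q$ has a positive, bounded and monotone solution in the following cases:
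\begin{itemize}
\item[(i)] $F$ is the Laplacian, $N\geq12$, $q>q_{JL}(N-1)$, and $\Omega=\{y>-(1+|x'|^2)^m\}$ with $m$ large;
\item[(ii)] $N=2$, $F(X)=\operatorname{tr}X+|X_{12}|$, $q>1$ is close to $1$, and $\Omega$ is a half-strip $(-\ell,\ell)\times(0,\infty)$.
\end{itemize}
\end{theorem}

The operator in (ii) satisfies $(h_F)$ and \eqref{sym}. As $y\to\infty$, the solution converges to the positive Dirichlet solution of $-U''=U^q$ in $(-\ell,\ell)$, which is unstable. This cannot happen for the Laplacian.

\medskip
\noindent Section \ref{secpre} collects the known facts that we need. Section \ref{secmain} contains the main estimate, the moving plane argument and the proofs of Theorems \ref{T1} and \ref{T2}. The examples are constructed in Section \ref{secex}.

\section{Preliminaries}\label{secpre}
The letters $c$ and $C$ stand for positive constants whose value may change at each occurrence. We write $e=(0,\dots,0,1)$, $B_R=B_R(0)$, $v^+=\max\{v,0\}$ and
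\[
v_\lambda(x',y)=v(x',2\lambda-y).
\]
All differential inequalities are meant in the viscosity sense, for continuous functions. A \emph{subsolution} satisfies $-F(D^2u)\leq f(u)$, and a \emph{supersolution} satisfies the opposite inequality. By $(h_F)$ we have $F(0)=0$ and $\M^-\leq F\leq\M^+$. By $(h_f)$ we have $f(0)=0$, and both $f(t)$ and $f(t)/t$ are increasing.

The following lemma replaces linearization. See \cite[Lemma 3.2]{A}, and compare \cite[Theorem 5.3]{CC}.

\begin{lemma}\label{diff}
Let $D$ be open and let $v_1,v_2,h_1,h_2\in C(D)$. If $F(D^2v_1)\geq h_1$ and $F(D^2v_2)\leq h_2$ in $D$, then
\[
\M^+\big(D^2(v_1-v_2)\big)\geq h_1-h_2,\quad\text{that is,}\quad \M^-\big(D^2(v_2-v_1)\big)\leq h_2-h_1\quad\text{in }D.
\]
\end{lemma}

We shall often extend subsolutions across their zero set.

\begin{lemma}\label{zero}
Let $v,h\in C(D)$, with $v\geq0$ in $D$ and $h\leq0$ on $\{v=0\}$. If $F(D^2v)\geq h$ in $\{v>0\}$, then $F(D^2v)\geq h$ in $D$. This applies in particular to $F=\M^+$.
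\end{lemma}

Indeed, a test function $\varphi$ touching $v$ from above at a zero of $v$ has a local minimum there, and so $F(D^2\varphi)\geq0$ at that point.

Next come the Krylov--Safonov estimates.

\begin{theorem}\label{KS}
There are $\sigma,\beta\in(0,1)$ and $C_0>0$, depending only on $N,\theta,\Theta$, such that the following holds for every nonnegative $v\in C(B_{2\rho})$ and all constants $K,L\geq0$.
\begin{itemize}
\item[(a)] \emph{(Weak Harnack inequality)} If $\M^-(D^2v)\leq K$, then
\[
\Big(\frac1{|B_\rho|}\int_{B_\rho}v^\sigma\Big)^{1/\sigma}\leq C_0\Big(\inf_{B_\rho}v+K\rho^2\Big).
\]
\item[(b)] \emph{(Local maximum principle)} If $\M^+(D^2v)\geq-Lv$, then for every $\tau>0$
\[
\sup_{B_\rho}v\leq C\Big(\frac1{|B_{2\rho}|}\int_{B_{2\rho}}v^\tau\Big)^{1/\tau},\qquad C=C(N,\theta,\Theta,\tau,L\rho^2).
\]
\item[(c)] \emph{(H\"older estimate)} If $\M^-(D^2v)\leq K$ and $\M^+(D^2v)\geq-K$, then
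\[
|v(x)-v(0)|\leq C_0\Big(\frac{|x|}\rho\Big)^\beta\Big(\sup_{B_{2\rho}}v+K\rho^2\Big)\qquad\text{for }x\in B_\rho.
\]
\end{itemize}
\end{theorem}

Up to scaling and covering, these are Theorem 4.8 and Proposition 4.10 of \cite{CC}, where (b) is stated for $L=0$. For $L>0$ one applies that case in $\R^{N+1}$ to $v(x)\exp(t\sqrt{L/\Theta})$. A function $\varphi(x,t)$ touching it from above satisfies $\M^+(D^2\varphi)\geq\M^+(D_x^2\varphi)+\Theta\varphi_{tt}\geq0$ at the contact point.

We record two consequences of (a). The first is the strong maximum principle: a nontrivial solution of \eqref{P} in a connected set $\Omega$ is positive. The second is that, if $v\geq0$ and $\M^-(D^2v)\leq0$ in $B_{2\rho}(a)$, then
\begin{equation}\label{chain}
\inf_{B_\rho(a)}v\geq c(N,\theta,\Theta)\inf_{B_\rho(b)}v\qquad\text{whenever }|a-b|\leq\rho,
\end{equation}
because $B_\rho(a)\cap B_\rho(b)$ contains a ball of radius $\rho/2$.

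\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{secmain}
Assumptions $(h_F)$ and $(h_f)$ are in force throughout this section, which closes with the proofs of the two theorems. We begin with the function that appears in \eqref{S}. Set $k=q-1$ and
\[
\Psi(a,b)=a\,\big(1-(a/b)^k\big)^{-1/k},\qquad 0\leq a<b.
\]

\begin{lemma}\label{psi}
The function $\Psi$ is continuous and
\begin{equation}\label{psi1}
a\leq\Psi(a,b)\leq C(q)\,b^{q/k}(b-a)^{-1/k}.
\end{equation}
If $0<a_0<b_0$ and $s_0=\Psi(a_0,b_0)$, then
\begin{equation}\label{psi2}
\Psi(a,b)\geq\Big(\frac{s_0}{a_0}\Big)^q a-\Big(\frac{s_0}{b_0}\Big)^q b\qquad\text{for all }0\leq a<b,
\end{equation}
with equality at $(a_0,b_0)$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{psi1} follows from $1-t^k\geq\min\{k,1\}(1-t)$ for $t\in[0,1]$, and the lower bound is clear. Inequality \eqref{psi2} is trivial for $a=0$. For $a>0$, the number $s=\Psi(a,b)$ is characterized by $a^{-k}=s^{-k}+b^{-k}$. In particular the weights $\mu=(a_0/s_0)^k$ and $\nu=(a_0/b_0)^k$ add up to $1$. By the convexity of $t\mapsto t^{-k}$,
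\[
\Big(\frac a{a_0}\Big)^{-k}=\mu\Big(\frac s{s_0}\Big)^{-k}+\nu\Big(\frac b{b_0}\Big)^{-k}\geq\Big(\mu\frac s{s_0}+\nu\frac b{b_0}\Big)^{-k}.
\]
Hence $a/a_0\leq\mu s/s_0+\nu b/b_0$, with equality at $(a_0,b_0)$. Multiplying by $s_0/\mu$ gives \eqref{psi2}.
\end{proof}

The main estimate is a boundary Harnack inequality of Carleson type. It does not use \eqref{sym}, and its constant depends neither on the radius nor on the size of $f(u)/u$.

\begin{theorem}\label{harnack}
Let $u$ be a subsolution and $U$ a positive supersolution in $B_{4R}$, with $0\leq u\leq U$. Suppose that, for some $\delta>0$,
\begin{equation}\label{vanish}
|\{u=0\}\cap B_R|\geq\delta|B_R|.
\end{equation}
Then, setting $\alpha=\inf_{B_R}U$, we have
\begin{equation}\label{main}
\sup_{B_R}u\leq C\alpha\qquad\text{and}\qquad\frac{f(\alpha)}\alpha\leq\frac C{R^2},
\end{equation}
where $C=C(N,\theta,\Theta,q,\delta)$.
\end{theorem}

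\begin{proof}
Since $\alpha>0$, we may set
\[
v(x)=\frac{u(Rx)}\alpha,\qquad V(x)=\frac{U(Rx)}\alpha,\qquad\tilde f(t)=\frac{R^2f(\alpha t)}\alpha.
\]
By the homogeneity of $F$,
\begin{equation}\label{resc}
F(D^2v)\geq-\tilde f(v),\qquad F(D^2V)\leq-\tilde f(V)\qquad\text{in }B_4.
\end{equation}
Moreover $\inf_{B_1}V=1$, and $\tilde f$ satisfies $(h_f)$ with the same exponent $q$. All constants below depend only on $N,\theta,\Theta,q,\delta$.

Since $\M^-(D^2V)\leq0$ in $B_4$, Theorem \ref{KS}(a) with $\rho=2$ gives
\begin{equation}\label{intV}
\int_{B_2}V^\sigma\leq C.
\end{equation}
By Lemma \ref{diff}, the nonnegative function $V-v$ satisfies
\[
\M^-\big(D^2(V-v)\big)\leq\tilde f(v)-\tilde f(V)\leq0\qquad\text{in }B_4.
\]
By \eqref{vanish}, $V-v\geq1$ on a subset of $B_1$ of measure at least $\delta|B_1|$. A second application of Theorem \ref{KS}(a) yields
\begin{equation}\label{gap}
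V-v\geq c\qquad\text{in }B_2.
\end{equation}
Thus $S=\Psi(v,V)$ is well defined and continuous in $B_2$. By \eqref{psi1} and \eqref{gap},
\begin{equation}\label{Sbound}
v\leq S\leq CV^{q/k}\qquad\text{in }B_2.
\end{equation}

\noindent\emph{The key point is that}
\begin{equation}\label{Ssub}
\M^+(D^2S)\geq0\qquad\text{in }B_2.
\end{equation}
By Lemma \ref{zero} it is enough to check this in $\{S>0\}$, which is the set where $v>0$. Let $\varphi\in C^2$ touch $S$ from above at a point $x_0$ of this set, and consider the positive numbers
\[
A_1=\Big(\frac{S(x_0)}{v(x_0)}\Big)^q,\qquad A_2=\Big(\frac{S(x_0)}{V(x_0)}\Big)^q.
\]
By \eqref{psi2} we have $S\geq A_1v-A_2V$ in $B_2$, with equality at $x_0$. Therefore $\varphi$ also touches $A_1v-A_2V$ from above at $x_0$. From \eqref{resc}, the homogeneity of $F$ and Lemma \ref{diff} we get
\[
\M^+\big(D^2(A_1v-A_2V)\big)\geq A_2\tilde f(V)-A_1\tilde f(v).
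\]
Consequently
\[
\M^+\big(D^2\varphi(x_0)\big)\geq S(x_0)^q\left(\frac{\tilde f(V(x_0))}{V(x_0)^q}-\frac{\tilde f(v(x_0))}{v(x_0)^q}\right)\geq0,
\]
because $\tilde f(t)/t^q$ is nondecreasing. This proves \eqref{Ssub}.

Now apply Theorem \ref{KS}(b) to $S$, with $L=0$, $\rho=1$ and $\tau=\sigma k/q$. By \eqref{Sbound} and \eqref{intV},
\[
\sup_{B_1}v\leq\sup_{B_1}S\leq C\Big(\int_{B_2}S^\tau\Big)^{1/\tau}\leq C\Big(\int_{B_2}V^\sigma\Big)^{1/\tau}\leq C.
\]
This is the first inequality in \eqref{main}.

The second one is of a known type, see \cite{AS2}, and we include the short argument. In $B_1$ we have $V\geq1$, hence $\M^-(D^2V)\leq-\tilde f(1)$. The paraboloid
\[
P(x)=\frac{\tilde f(1)}{4N\Theta}(1-|x|^2)
\]
satisfies $\M^-(D^2P)=-\tilde f(1)/2>-\tilde f(1)$. So $V-P$ has no local minimum in $B_1$, and therefore $V\geq P$ in $B_1$. Now \eqref{intV} gives $R^2f(\alpha)/\alpha=\tilde f(1)\leq C$.
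\end{proof}

\begin{proposition}\label{liouv}
Let $u$ be a monotone solution of \eqref{P} in the epigraph of a continuous function $g$, and assume \eqref{dens}. Then $u\equiv0$.
\end{proposition}

\begin{proof}
Suppose not, so that $u>0$ in $\Omega$. Extend $u$ by zero outside $\Omega$. The extension is continuous and nondecreasing in $y$, and it is a subsolution in $\R^N$ by Lemma \ref{zero}. Choose $\delta>0$ and $R_n\to\infty$ with $|B_{R_n}\setminus\Omega|\geq\delta|B_{R_n}|$. Then choose
\[
t_n>4R_n+\max_{|x'|\leq4R_n}|g(x')|.
\]
Since $B_{4R_n}(t_ne)\subset\Omega$, the function $U_n(x)=u(x+t_ne)$ is a positive solution of the equation in $B_{4R_n}$. By monotonicity $u\leq U_n$. With $\alpha_n=\inf_{B_{R_n}}U_n$, Theorem \ref{harnack} gives
\[
\sup_{B_{R_n}}u\leq C\alpha_n,\qquad\frac{f(\alpha_n)}{\alpha_n}\leq\frac C{R_n^2},
\]
where $C$ does not depend on $n$. As $f(t)/t$ is positive and increasing, the second inequality forces $\alpha_n\to0$. The first one then gives $u\equiv0$, a contradiction.
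\end{proof}

It remains to show that solutions bounded on finite strips are monotone. For Pucci's operators in a half-space this goes back to \cite{QS}, and for the Laplacian in epigraphs we refer to \cite{EL,BFS}. We give a complete proof in our setting, which uses the normalization of \cite{FMS} at a fixed scale.

In the next lemma and proposition we assume that \eqref{sym} holds, that $g\geq0$, and that $\min\{g,T\}$ is uniformly continuous for every $T$. We let $u$ be a positive solution of \eqref{P}, bounded on finite strips and extended by zero to $\R^N$. By Lemma \ref{zero} and \eqref{sym}, $u$ and all its reflections $u_\mu$ are subsolutions in $\R^N$. For $\mu\geq0$ define the bounded continuous function
\[
z_\mu=\begin{cases}(u-u_\mu)^+&\text{in }\{y<\mu\},\\ 0&\text{in }\{y\geq\mu\}.\end{cases}
\]
Note that $\{z_\mu>0\}\subset\Omega\cap\{y<\mu\}$. We first show that, if the inequality $u\leq u_\mu$ fails, then it fails at a definite distance from $\partial\Omega$ and from the moving plane. For this reason no boundary estimate will be needed.

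\begin{lemma}\label{inside}
For every $\lambda\geq0$ there are $r,\varepsilon_0\in(0,1)$ with the following property. If $0<\varepsilon\leq\varepsilon_0$ and $z_{\lambda+\varepsilon}\not\equiv0$, then there is a point $x_0$ such that
\[
z_{\lambda+\varepsilon}(x_0)>0\qquad\text{and}\qquad B_{4r}(x_0)\subset\Omega\cap\{y<\lambda\}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $f$ on $[0,\sup_{\{y<3\lambda+1\}}u]$. Fix $s\in(0,1)$ so small that
\[
\big(C_0(1+L)s^2\big)^\sigma\leq4^{-N-1},
\]
and set $\varepsilon_0=s/4$. Let $\bar g=\min\{g,\lambda+1\}$, and choose $0<r\leq s/16$ such that $|\bar g(x')-\bar g(\xi')|\leq s/4$ whenever $|x'-\xi'|\leq4r$.

Write $\mu=\lambda+\varepsilon$. If $z_\mu(x)>0$, then $x$ lies in $\Omega$, and so does its reflection across $\{y=\mu\}$, which is above it. Hence both $u$ and $u_\mu$ solve the equation near $x$. Lemmas \ref{diff} and \ref{zero} give
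\[
\M^+(D^2z_\mu)\geq-Lz_\mu\qquad\text{in }\R^N.
\]
Thus $v=1-z_\mu/\sup z_\mu$ is nonnegative, has infimum $0$, and satisfies $\M^-(D^2v)\leq L$ in $\R^N$. Pick $\bar x$ with $v(\bar x)\leq s^2$, and let $Z=\{z_\mu=0\}\cap B_s(\bar x)$. Since $v=1$ on $Z$, Theorem \ref{KS}(a) gives
\[
|Z|\leq\big(C_0(1+L)s^2\big)^\sigma|B_s|\leq\tfrac14|B_{s/4}|.
\]
So three translates of $Z$ cannot cover $B_{s/4}(\bar x)$. We can therefore find $x_0=(x_0',y_0)$ in this ball such that $z_\mu$ is positive at each of the points $x_0$, $x_0-\frac s2e$ and $x_0+\frac s2e$. The last two conditions imply
\[
g(x_0')<y_0-\frac s2\qquad\text{and}\qquad y_0+\frac s2<\mu\leq\lambda+\frac s4.
\]
For $(x',y)\in B_{4r}(x_0)$ it follows that
\[
\bar g(x')\leq g(x_0')+\frac s4<y_0-\frac s4<y<y_0+\frac s4<\lambda.
\]
In particular $\bar g(x')=g(x')$, and $(x',y)\in\Omega\cap\{y<\lambda\}$.
\end{proof}

\begin{proposition}\label{mono}
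The solution $u$ is monotone.
\end{proposition}

\begin{proof}
Since $g\geq0$, we have $z_0\equiv0$. Set
\[
\lambda=\sup\{t\geq0:\ z_\mu\equiv0\text{ for all }0\leq\mu\leq t\}.
\]
It is enough to prove that $\lambda=\infty$. Suppose that $\lambda<\infty$. Then $z_\lambda\equiv0$ by continuity, while $z_{\lambda+\varepsilon}\not\equiv0$ for some arbitrarily small $\varepsilon>0$. For such an $\varepsilon$, let $r$, $L$ and $x_0=(x_0',y_0)$ be as in Lemma \ref{inside} and its proof. In particular $0<y_0<\lambda$. The constants below depend on $N,\theta,\Theta,L,r,\lambda$, but not on $\varepsilon$.

Put $x_t=x_0+te$ for $0\leq t\leq2\lambda$, and normalize
\[
w=\frac u{u(x_0)}.
\]
The balls $B_{4r}(x_t)$ lie in $\Omega\cap\{y<3\lambda\}$, where $\M^-(D^2w)\leq0$ and $\M^+(D^2w)\geq-Lw$. Let $m(t)=\inf_{B_{2r}(x_t)}w$. Parts (b) and (a) of Theorem \ref{KS}, with $\rho=r$ and $\rho=2r$ respectively, give
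\[
\sup_{B_r(x_t)}w\leq Cm(t).
\]
Since $w(x_0)=1$, we deduce that $c\leq m(0)\leq1$. Using \eqref{chain} with $\rho=2r$ at most $1+\lambda/r$ times in each direction, we obtain $c\leq m(t)\leq C$. Hence, for $0\leq t\leq2\lambda$,
\begin{equation}\label{column}
w\geq c\quad\text{in }B_{2r}(x_t),\qquad w\leq C\quad\text{in }B_r(x_t).
\end{equation}

Now consider $W=w-w_\lambda$ in $\Omega\cap\{y>\lambda\}$. It is nonnegative because $z_\lambda\equiv0$. In this set $u$ is a solution and $u_\lambda$ is a subsolution, so Lemma \ref{diff} gives
\[
\M^-(D^2W)\leq\frac{f(u_\lambda)-f(u)}{u(x_0)}\leq0.
\]
Let $t_*=2(\lambda-y_0)\in(0,2\lambda)$, so that $x_{t_*}$ is the reflection of $x_0$ across $\{y=\lambda\}$. For $t_*\leq t\leq2\lambda$ the ball $B_{4r}(x_t)$ lies in $\Omega\cap\{y>\lambda\}$. The top ball $B_{4r}(x_{2\lambda})$ lies in $\{y>2\lambda\}$, where $w_\lambda=0$. Thus $W=w\geq c$ in $B_{2r}(x_{2\lambda})$. Applying \eqref{chain} to $W$, from $t=2\lambda$ down to $t=t_*$, we get $W(x_{t_*})\geq c$, that is,
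\[
w(x_{t_*})\geq1+c.
\]
On the other hand, $z_{\lambda+\varepsilon}(x_0)>0$ means that
\[
w(x_{t_*}+2\varepsilon e)<1.
\]
If $4\varepsilon<r$, then \eqref{column} and Theorem \ref{KS}(c) in $B_r(x_{t_*})$ yield
\[
c\leq w(x_{t_*})-w(x_{t_*}+2\varepsilon e)\leq C\varepsilon^\beta.
\]
This is impossible for small $\varepsilon$. Hence $\lambda=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The half-space is the epigraph of $g\equiv0$ and satisfies \eqref{dens}, so case (i) follows from Proposition \ref{liouv}. In case (ii) a nontrivial solution would be positive, hence monotone by Proposition \ref{mono}. This contradicts case (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Case (i) is Proposition \ref{liouv}. In case (ii) we may assume $g\geq0$ after a vertical translation. Then \eqref{dens} holds, and we conclude by Propositions \ref{mono} and \ref{liouv}. In case (iii) the function $g$ is bounded from below, and $\min\{g,T\}$ is constant outside a compact set, hence uniformly continuous. Moreover $\overline\Omega\cap\{y\leq T\}$ is compact, so every solution is bounded on finite strips. Thus (iii) is a special case of (ii).
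\end{proof}

\section{Proof of Theorem \ref{T3}}\label{secex}
In this section $f(u)=u^q$. Both examples come from the method of sub- and supersolutions, in the following form.

\begin{lemma}\label{iter}
Let $\Omega$ be a smooth or convex domain such that $\Omega+te\subset\Omega$ for all $t>0$. Let $\underline u,U\in C(\overline\Omega)$ be a subsolution and a supersolution in $\Omega$, with $0\leq\underline u\leq U\leq1$. Suppose that $\underline u$ is monotone, vanishes on $\partial\Omega$, and is not identically zero. Then \eqref{P} has a positive monotone solution $u$ with $\underline u\leq u\leq U$.
\end{lemma}

\begin{proof}
The sets $\Omega_j=\Omega\cap B_j$ satisfy a uniform exterior sphere condition. Hence the Dirichlet problem for $F$ with continuous data has a unique solution in $C(\overline{\Omega_j})$, see \cite{CKLS}. Set $v_0=\underline u$ and define $v_j\in C(\overline\Omega)$ by
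\[
-F(D^2v_j)=v_{j-1}^q\quad\text{in }\Omega_j,\qquad v_j=\underline u\quad\text{in }\overline\Omega\setminus\Omega_j.
\]
By induction and the comparison principle for $F$, we have $\underline u\leq v_{j-1}\leq v_j\leq V$ for every supersolution $V\in C(\overline\Omega)$ with $V\geq\underline u$. In particular $v_j\leq U\leq1$. The interior H\"older estimate and the usual barriers at exterior spheres show that $v_j$ converges, locally uniformly in $\overline\Omega$, to a solution $u$ of \eqref{P}. It is positive by the strong maximum principle, and it lies below every $V$ as above. For $t>0$ we may take $V=u(\cdot+te)$, because $u(\cdot+te)\geq\underline u(\cdot+te)\geq\underline u$. Thus $u$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In both cases $U=U(x')$ will be a solution of the equation with $0\leq U\leq1$, and $\underline u=(U-W)^+$, where $W>0$ is nonincreasing in $y$ and
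\begin{equation}\label{lin}
-F\big(D^2(U-W)\big)\leq U^q-qU^{q-1}W\qquad\text{in }\{U>W\}.
\end{equation}
By convexity the right-hand side is at most $(U-W)^q$. So $\underline u$ is a monotone subsolution, by Lemma \ref{zero}. In view of Lemma \ref{iter}, it only remains to choose $U$ and $W$ so that $\underline u$ is nontrivial and vanishes on $\partial\Omega$.

\smallskip
(i) Let $n=N-1$, and let $U$ be the radial solution of $-\Delta U=U^q$ in $\R^n$ with $U(0)=1$. For $q>q_{JL}(n)$ it is positive, radially decreasing, and lies below the singular solution, and one has
\[
qU^{q-1}\leq\frac\kappa{|x'|^2},\qquad\kappa:=\frac{2q}{q-1}\Big(n-2-\frac2{q-1}\Big)<\frac{(n-2)^2}4;
\]
see \cite{JL} and \cite[Proposition 3.7]{W}. Let $\gamma\in(0,\frac{n-2}2)$ solve $\gamma(n-2-\gamma)=\kappa$, and put $a=\frac{n-2}2-\gamma>0$. With $r=|x'|$ and $\xi=|x|+y$, define
\[
W=r^{-\gamma}\xi^{-a},
\]
with $W=+\infty$ on the axis $\{r=0\}$. Note that $\underline u$ vanishes in a neighbourhood of the axis. Off the axis, the operator $\mathcal L=\partial_r^2+\frac{2a+1}r\partial_r+\partial_y^2$ satisfies $\mathcal L\xi=(2a+2)/|x|$, while $|\nabla\xi|^2=2\xi/|x|$. Hence $\mathcal L(\xi^{-a})=0$, and
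\[
-\Delta W=\frac\kappa{r^2}W-r^{-\gamma}\mathcal L(\xi^{-a})=\frac\kappa{r^2}W\geq qU^{q-1}W.
\]
This gives \eqref{lin}. For $r>0$, the function $W$ decreases to $0$ as $y\to\infty$, so $\underline u\not\equiv0$. Finally let $2m\geq2+\gamma/a$ and $y\leq-(1+r^2)^m$. Then $\xi\leq r^2/(2|y|)$, so that $r^{\gamma/a}\xi\leq1$ and $W\geq1\geq U$. In particular $\underline u=0$ on $\partial\Omega$.

\smallskip
(ii) The operator $F(X)=\max\{\operatorname{tr}X+X_{12},\,\operatorname{tr}X-X_{12}\}$ satisfies $(h_F)$ with $\theta=\frac12$ and $\Theta=\frac32$. Let $U$ solve $-U''=U^q$ with $U(0)=1$ and $U'(0)=0$, and let $\ell$ be its first positive zero. By scaling it is enough to treat this value of $\ell$. Observe that $\ell\to\pi/2$ as $q\to1$. For $\gamma>0$ set
\[
\omega=\sqrt{q+\tfrac34\gamma^2},\qquad\phi(t)=\exp\Big(-\frac{\gamma|t|}2\Big)\Big(\cos\omega t+\frac\gamma{2\omega}\sin\omega|t|\Big).
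\]
The function $\phi$ is even, of class $C^2$, and decreasing in $[0,\pi/\omega]$. For $|t|\leq\pi/\omega$ it solves
\[
\phi''-\gamma|\phi'|+(q+\gamma^2)\phi=0.
\]
Its first positive zero is
\[
t_1=\frac1\omega\Big(\frac\pi2+\arctan\frac\gamma{2\omega}\Big)<\frac\pi\omega.
\]
For $q=1$ we have $t_1=\frac\pi2+\frac\gamma2+O(\gamma^2)$. We can thus fix a small $\gamma>0$ such that $t_1>\ell$ for all $q$ close to $1$. Choose $A$ with $A\phi\geq1$ in $[-\ell,\ell]$, and let $W=A\exp(-\gamma y)\,\phi(x_1)$. Then
\[
-F\big(D^2(U-W)\big)=U^q+A\exp(-\gamma y)\big(\phi''+\gamma^2\phi-\gamma|\phi'|\big)=U^q-qW,
\]
and \eqref{lin} follows because $U\leq1$. The function $\underline u$ vanishes for $y=0$ and for $x_1=\pm\ell$. It tends to $U$ as $y\to\infty$, and hence so does the solution given by Lemma \ref{iter}.
\end{proof}

\end{document}
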